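# Exact spin amplitudes and spectral crossover in the quenched and partially annealed Ising Sherrington-Kirkpatrick spin glass

Claude

*Autonomous unpublished manuscript*

## Abstract

The Coulomb gas approach gives the spin amplitudes along the eigenvectors of the Sherrington-Kirkpatrick (SK) coupling matrix only when replica symmetry is unbroken. We remove this restriction. For Ising spins and Gaussian couplings, we prove a single formula for the amplitudes at every temperature and every replica number $n$, from the quenched ($n=0$) to the annealed ($n=1$) ensemble. Below the critical temperature, any $n>0$ detaches exactly one eigenvalue, whose position and condensate fraction we determine. As $n\to0$, the gap closes as $n^4$, the condensate vanishes as $n$, and the edge amplitudes follow an explicit scaling function. The quenched Ising model has no condensate. Its amplitudes diverge at the edge with exponent $5/4$, and a recent variance estimate implies that the principal amplitude is at most of order $N^{5/6}$, compared with order $N$ for spherical spins.

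## 1 Introduction

Wang and Tang [1], following Foini and Kurchan [2], recently studied how SK spin configurations condense onto the principal eigenvector of the coupling matrix. From the maximum likelihood spectrum they obtained the edge gaps and spin amplitudes of the annealed model and of the quenched spherical model. They also pointed out that their analysis does not reach the glass phase of Ising spins, where replica symmetry is broken.

Fluctuations at the critical point can be treated by other means. The annealed Gaussian model is a spiked random matrix, whose critical edge is described in Ref. [3], and the quenched critical overlap law was found in Ref. [4]. In the glass phase, Sompolinsky [5] argued that no eigenvector is macroscopically occupied, and Mézard and Parisi [6] computed the quenched amplitudes within replica theory. Recent rigorous work gives the support of the Parisi measure [7], the overlap law [8], and the pressure for orthogonally invariant couplings without outliers [9]. For partially annealed couplings [10, 11], the order parameter was predicted by Parisi and Rizzo [12] and established by Pei [13].

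Our aim is to determine the spin amplitudes and the spectral gap for this whole family, with neither a spherical nor a maximum likelihood approximation. For the quenched profile at infinite size, the prediction belongs to Refs. [5, 6], and our contribution is a proof, with exponential concentration and convergence mode by mode. To our knowledge, the amplitudes and gap at $n>0$ with broken replica symmetry, the crossover function, and the finite-size bound are new. The proofs use no replica continuation. Results taken from elsewhere are stated where they enter, and several of them are recent preprints.

Section 2 defines the ensembles and states the results. Section 3 derives the distribution of a spin configuration over the spectrum and then resolves individual modes. Section 4 treats scaling at the spectral edge.

## 2 The partially annealed SK model and its order parameter

### 2.1 Quenched, annealed and intermediate ensembles

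Let $J$ be an $N\times N$ matrix from the Gaussian orthogonal ensemble (GOE), with law $P\propto e^{-N\,{\rm Tr}J^2/4}dJ$. For $S\in\{\pm1\}^N$, $\beta=1/T$ and $0\le n\le1$, define

$$
Z=\sum_S e^{\beta S\cdot JS/2},\qquad dP_n=\frac{Z^n}{\mathbb E Z^n}\,dP. \tag{1}
$$

We write $\mathbb E_n$ for the average under $P_n$ and $\langle\cdot\rangle$ for the thermal average. The eigenvalues of $J$ are $\lambda_1<\dots<\lambda_N$, with normalized eigenvectors $V_k$, and $s_k=S\cdot V_k$. The quantities of interest are

$$
A_k=\mathbb E_n\langle s_k^2\rangle,\qquad \nu_N=\frac1N\sum_k s_k^2\,\delta_{\lambda_k}. \tag{2}
$$

Here $\nu_N$ is a probability measure, and $\nu_N(f)=S\cdot f(J)S/N$. We denote the semicircle density by $\rho(\lambda)=\sqrt{4-\lambda^2}/2\pi$ and its Stieltjes transform by $g(z)$. Constants $c,C>0$ do not depend on $N$, and $\simeq$ means that the ratio tends to one.

### 2.2 The Parisi measure

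For a probability measure $\mu$ on $[0,1]$, put $x(q)=\mu([0,q])$ and

$$
\begin{gathered}
\Phi_q+\tfrac{\beta^2}{2}\bigl(\Phi_{yy}+x\Phi_y^2\bigr)=0,\qquad \Phi(1,y)=\ln 2\cosh y,\\
\mathcal P(\mu)=\Phi(0,0)-\tfrac{\beta^2}{2}\int_0^1 q\,x(q)\,dq .
\end{gathered}\tag{3}
$$

The Parisi formula and its extension to fractional moments [14, 15] state that

$$
\lim_{N\to\infty}\frac{\ln\mathbb E Z^n}{nN}=p_n\equiv\min_{\mu(\{0\})\ge n}\mathcal P(\mu). \tag{4}
$$

At $n=0$ the left side means $\lim\mathbb E\ln Z/N$. The functional is continuous and strictly convex [16], so the minimizer $\mu_n$ is unique. If $\beta\le1$ or $n=1$, then $\mu_n=\delta_0$.

Let $dX_q=\beta^2x\Phi_y\,dq+\beta\,dB_q$, where $X_0=0$ and $B$ is a Brownian motion, and set $\Gamma(q)=\mathbb E\Phi_y(q,X_q)^2$. The function $\Phi$ is even in $y$, so $\Gamma(0)=0$. Its $y$-derivatives are uniformly bounded and jointly continuous in $(\mu,q,y)$, and Itô's formula gives [7, 16]

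$$
\Gamma'=\beta^2\,\mathbb E\Phi_{yy}(q,X_q)^2,\qquad \frac{d}{dq}\mathbb E\Phi_{yy}(q,X_q)=-x\Gamma'. \tag{5}
$$

For $\beta>1$ we use two known facts about the minimizers.

* **Quenched case** ([7, Thm. 1.1], [13, Thm. 1]). The support of $\mu_0$ is an interval $[0,\bar q_0]$ with $\bar q_0>0$, on which $\Gamma(q)=q$. Its density at zero is $b=\beta^5\Phi_{yyyy}(0,0)^2/2>0$. We set $q_0=0$.
* **Case $0<n<1$** ([13, Thms. 1 and 6]). One has $\mu_n(\{0\})=n$. The rest of the support is $[q_n,\bar q_n]$, with $0<q_n\le\bar q_n<1$, and there $\Gamma(q)=q$ and $\Gamma'\le1$. On $(0,q_n)$, $\Gamma'$ is strictly convex. As $n\to0$, $q_n\simeq 3n/(2b)$.

Our results are expressed through

$$
\chi(q)=\beta\int_q^1 \mu_n([0,r])\,dr,\qquad \chi_0=\chi(0). \tag{6}
$$

Since $\Phi_{yy}=1-\Phi_y^2$ at $q=1$, integration of Eq. (5) gives $\mathbb E\Phi_{yy}(q,X_q)=1-\int\Gamma(q\vee r)\,\mu_n(dr)$. For $q$ in the support we may replace $\Gamma$ by the identity, so

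$$
\chi(q)=\beta\,\mathbb E\Phi_{yy}(q,X_q),\qquad \Gamma'(q)-\chi(q)^2=\beta^2\,{\rm Var}\,\Phi_{yy}(q,X_q). \tag{7}
$$

Thus $\chi(q_n)\le1$ and $\chi_0^2=\Gamma'(0)$. In the quenched glass phase this gives $\chi_0=1$.

For $0<n<1$, the strictly convex function $\Gamma'$ has mean value one on $[0,q_n]$ and is at most one at $q_n$. It must therefore exceed one at zero. Since $\chi_0=\beta$ whenever $\mu_n=\delta_0$, we conclude that

$$
\chi_0>1\quad\text{if and only if}\quad \beta>1\text{ and }n>0. \tag{8}
$$

### 2.3 Spin amplitudes and condensation

For $|\lambda|<2$ define

$$
F(\lambda)=\int_0^1\frac{1-\chi(q)^2}{[1-\lambda\chi(q)+\chi(q)^2]^2}\,dq . \tag{9}
$$

When $\chi_0>1$, let

$$
\lambda_*=\chi_0+\chi_0^{-1},\qquad \omega=\frac{\chi_0-\chi_0^{-1}}{n\beta}. \tag{10}
$$

Otherwise set $\lambda_*=2$ and $\omega=0$. In Section 3 we prove the following for every $\beta>0$ and $0\le n\le1$.

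**(I)** The measure $\nu_N$ converges to

$$
\nu=F(\lambda)\rho(\lambda)\,d\lambda+\omega\,\delta_{\lambda_*}. \tag{11}
$$

For bounded continuous $f$ and $\epsilon>0$, the joint probability over $J$ and $S$ that $|\nu_N(f)-\nu(f)|>\epsilon$ is at most $e^{-cN}$ for large $N$.

**(II)** If $k/N\to\int_{-2}^\lambda\rho$ with $|\lambda|<2$, then $A_k\to F(\lambda)$.

**(III)** In probability, $\lambda_N\to\lambda_*$, $\lambda_{N-1}\to2$ and $s_N^2/N\to\omega$.

At $n=1$ we have $\chi=\beta(1-q)$ and $F=T/(\beta+\beta^{-1}-\lambda)$. For $T<1$ we also get $\lambda_*=\beta+\beta^{-1}$ and $\omega=1-T^2$. These are the annealed results of Refs. [1, 2].

## 3 The spectral distribution of spin configurations

### 3.1 Solution at infinite size

We add a source conjugate to $\nu_N(f)$. A cavity argument shows that a weak source leaves the overlap law close to $\mu_n$. Gaussian integration by parts then converts that law into the moments of $\nu_N$.

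#### 3.1.1 Bounds on tilted spectra

Consider a law whose density relative to the GOE has $L^2$ norm at most $e^{CN}$, as is the case for $P_n$. An event of GOE probability $p$ then has probability at most $e^{CN}\sqrt p$.

Under the GOE, Gaussian concentration gives three bounds:

* $P(\|J\|>r)\le e^{-cNr^2}$ for $r\ge3$.
* A fixed deviation of the eigenvalue distribution from $\rho$ has probability at most $e^{-cN^2}$.
* The number $M_\epsilon$ of eigenvalues with $|\lambda|>2+\epsilon$ obeys $P(M_\epsilon\ge k)\le e^{-cNk\epsilon^2}$.

For the last bound, the Frobenius distance from $J$ to the set $\{\|\cdot\|\le2+\epsilon/2\}$ is 1-Lipschitz, has median zero for large $N$, and is at least $\epsilon\sqrt{M_\epsilon}/2$.

Under the tilted law, therefore, the semicircle law persists, $\|J\|\le C$ with probability tending to one, and all moments of $\|J\|$ and $M_\epsilon$ stay bounded.

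#### 3.1.2 Source term and cavity estimate

Take $n<1$ until the end of Sec. 3.1.4. Fix $f(\lambda)={\rm Re}[\gamma/(z-\lambda)]$, with $|\gamma|=1$ and ${\rm Im}\,z\ne0$. For small $t\ge0$, let $Z(t)$ be the partition function with $t\,S\cdot f(J)S$ added to the exponent, and put

$$
L(t)=\limsup_{N\to\infty}\frac{\ln\mathbb E Z(t)^n}{nN}. \tag{12}
$$

The convention at $n=0$ is that of Eq. (4). Since $f$ is bounded, $|L(t)-p_n|\le Ct$.

To represent the tilt, take independent GOE matrices $J_\alpha$ and Poisson-Dirichlet weights $w_\alpha$ of parameter $n$. At $n=0$ there is a single weight. Configurations are now pairs $\tau=(\alpha,S)$, with overlaps

$$
R^{ab}=\mathbf 1\{\alpha^a=\alpha^b\}\,S^a\cdot S^b/N .
$$

We also add the standard perturbation $\mathcal G=N^{1/3}\sum_{p\ge1}2^{-p}u_p\mathcal G_p$. The $\mathcal G_p$ are independent Gaussian fields with covariances $(R^{12})^p$, and the parameters $u_p$ are independent and uniform on $[1,2]$. Define

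$$
\mathcal Z_N=\sum_\alpha w_\alpha\sum_S e^{\beta S\cdot J_\alpha S/2+tS\cdot f(J_\alpha)S+\mathcal G(\tau)}\equiv\sum_\alpha w_\alpha Z_\alpha,\qquad a_N=\mathbb E_u\mathbb E\ln\mathcal Z_N . \tag{13}
$$

For $n>0$, Poisson-Dirichlet invariance [17, Ch. 2] has three consequences.

* The variable $\ln\mathcal Z_N$ has mean $n^{-1}\ln\mathbb E Z_1^n$ and bounded mean absolute deviation.
* The thermal weights of the labels are again Poisson-Dirichlet, so two replicas have different labels with probability $n$.
* The disorder attached to a sampled label has its law tilted by $Z_\alpha^n$, so Sec. 3.1.1 applies to it.

At $n=0$, Gaussian concentration bounds the fluctuation of $\ln \mathcal Z_N$ by $C\sqrt N$. In both cases $\mathcal G$ changes the mean by $O(N^{2/3})$, so $\limsup a_N/N=L(t)$.

We now apply the Aizenman-Sims-Starr scheme [18], keeping track of the source. A prime denotes the $N$-spin system with $J'_\alpha=\sqrt{N/(N+1)}\,J_\alpha$. We claim that

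$$
a_{N+1}-a_N=\mathbb E_u\mathcal A_N+O(t)+o(1),\qquad
\mathcal A_N=\mathbb E\ln\langle2\cosh\eta\rangle'-\mathbb E\ln\langle e^{\zeta}\rangle'. \tag{14}
$$

Here $\eta$ and $\zeta$ are Gaussian fields independent of the primed system, with covariances $\beta^2R^{12}$ and $\beta^2(R^{12})^2/2$.

To see this, suppress $\alpha$ and write $G=(z-J')^{-1}$. The matrix of size $N+1$ is $J'$ bordered by a Gaussian column $h$ and a diagonal entry $d$. By the Schur complement formula, the new spin $\sigma=\pm1$ adds $\beta\sigma\,h\cdot S+\beta d/2+tD_1$ to the exponent, where

$$
D_1={\rm Re}\,\frac{\gamma\,(\sigma+h\cdot GS)^2}{z-d-h\cdot Gh},\qquad |D_1|\le\frac{(1+|h\cdot GS|)^2}{|{\rm Im}\,z|}.
$$

The matrix of size $N$ has the law of $J'+J''/\sqrt{N+1}$, with $J''$ an independent GOE matrix. This adds $\beta S\cdot J''S/(2\sqrt{N+1})+tD_2$. The second-order resolvent identity gives

$$
|D_2|\le\frac{|GS\cdot J''GS|}{\sqrt{N+1}}+\frac{\|J''\|^2}{|{\rm Im}\,z|^3}.
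$$

Given $J'$, both $h\cdot GS$ and $GS\cdot J''GS/\sqrt{N+1}$ are Gaussian with bounded variance. Hence $\mathbb E[e^{c|D_i|}\,|\,J']\le C$, uniformly in $J'$ and $\tau$. Let $Y$ be the Gaussian term that accompanies $D_i$, and include $\sigma$ in the average when $i=1$. With the primed measure held fixed, the inequalities of Jensen and Hölder give

$$
\Bigl|\frac{d}{ds}\mathbb E\ln\langle e^{Y+sD_i}\rangle'\Bigr|\le\mathbb E\bigl[\langle|D_i|e^{Y+sD_i}\rangle'\langle e^{-Y-sD_i}\rangle'\bigr]\le C
$$

for small $s$. Dropping $tD_i$ therefore costs $O(t)$.

It remains to drop $d$, replace factors $N/(N+1)$ in the cavity fields by one, and replace the perturbation at size $N+1$ by that at size $N$. These steps change Gaussian covariances by $O(N^{-1/3})$ uniformly, so they cost $o(1)$ by interpolation. This proves Eq. (14). It also shows that $\mathbb E\ln\mathcal Z_N'=a_N+O(N^{2/3})$ for every $u$.

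#### 3.1.3 The overlap law under a weak source

We use two standard results [17, Chs. 2 and 3]. First, the self-overlap is one and the free energy fluctuation is $o(N^{2/3})$. The perturbation therefore enforces the Ghirlanda-Guerra identities, up to errors that vanish on average over $u$.

Second, any limiting overlap array obeying these identities is nonnegative and ultrametric. Along the convergent sequence $\mathcal A_N\to\mathcal P(\mu)$, where $\mu$ is the limiting law of $R^{12}$. If $\mathcal R_m$ denotes the overlaps of the first $m$ replicas and $a\le m$, the identities read

$$
\sum_{l\le m}\phi(R^{al})-m\,\mathbb E[\phi(R^{a,m+1})\,|\,\mathcal R_m]=\phi(1)-\int\phi\,d\mu=\int_0^1x\phi'\,dq . \tag{15}
$$

The Lipschitz function $\phi$ may depend on $\mathcal R_m$.

Fix $t>0$ and take any large $N_0$ with $a_{N_0}\ge(L(t)-t^2)N_0$. Let $N\ge N_0$ be the first size at which $a_{N+1}-a_N\le L(t)+t^2$. It exists by the definition of $L(t)$, and it still satisfies $a_N\ge(L(t)-t^2)N$.

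At this size Eq. (14) gives $\mathbb E_u\mathcal A_N\le p_n+Ct$. Because $\mathcal A_N$ is bounded, we can pick one $u$ for which $\mathcal A_N\le p_n+2Ct$ and any prescribed finite set of Ghirlanda-Guerra errors is small. Convexity of $\mathbb E\ln\mathcal Z'_N$ in $t$ also gives

$$
\mathbb E\langle\nu_N(f)\rangle'\ge\frac{L(t)-p_n}{t}-Ct , \tag{16}
$$

where $\nu_N$ is formed with the matrix of the sampled label.

Now let $t\to0$ along any sequence, with $N\to\infty$ and $u$ chosen in this way. Pass to a subsequence on which the overlap array converges. The limit satisfies Eq. (15) and $\mathcal P(\mu)\le p_n$. Different labels have zero overlap, so $\mu(\{0\})\ge n$. Uniqueness of the minimizer forces $\mu=\mu_n$.

#### 3.1.4 Chebyshev moments and concentration

We stay on this subsequence and omit primes. Let $U_{-1}=0$, $U_0=1$ and $U_{k+1}=\lambda U_k-U_{k-1}$. These polynomials are orthonormal for $\rho$, and $\sum_ka^kU_k=(1-a\lambda+a^2)^{-1}$. Put

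$$
T_k^{ab}=\mathbf 1\{\alpha^a=\alpha^b\}\frac{S^a\cdot U_k(J_{\alpha^a})S^b}{N},\qquad Q_k(r)=(k+1)\int_0^r\chi(q)^k\,dq .
$$

We show by induction on $k$ that, for all $m$, all $a,b\le m$ and all continuous $\psi$,

$$
\mathbb E\langle\psi(\mathcal R_m)\,T_k^{ab}\rangle\to\mathbb E[\psi(\mathcal R_m)\,Q_k(R^{ab})]. \tag{17}
$$

The case $k=0$ is immediate.

For the induction step, write $T^{ab}_{k+1}+T^{ab}_{k-1}$ as the indicator times $N^{-1}\sum_{ij}S^a_iJ_{ij}(U_kS^b)_j$. Gaussian integration by parts replaces $J_{ij}$ by $(N+1)^{-1}$ times the derivative along $E_{ij}=e_ie_j^T+e_je_i^T$. This produces three contributions.

* The derivative of $U_k(J)$ is $\sum_{r+s=k-1}U_rE_{ij}U_s$, by the generating function. It contributes $\sum_{r+s=k-1}(N^{-1}{\rm Tr}\,U_r)\,T_s^{ab}+O(1/N)$. Since $N^{-1}{\rm Tr}\,U_r\to\delta_{r0}$, this cancels $T_{k-1}^{ab}$.
* The energy of replica $l\le m$ contributes $\beta R^{al}T_k^{lb}$. The normalization contributes $-m$ times the same expression with $l=m+1$.
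* The source of replica $l$ has derivative $2t\,{\rm Re}[\gamma(GS^l)_i(GS^l)_j]$ when its label is $\alpha^a$. All such terms together contribute $O(t\|U_k(J)\|)$.

Section 3.1.1 controls the errors in mean, and so

$$
\mathbb E\langle\psi T^{ab}_{k+1}\rangle=\beta\,\mathbb E\Bigl\langle\psi\Bigl(\sum_{l\le m}R^{al}T_k^{lb}-mR^{a,m+1}T_k^{m+1,b}\Bigr)\Bigr\rangle+o(1). \tag{18}
$$

The induction hypothesis replaces $T_k^{lb}$ by $Q_k(R^{lb})$ in the limit. With $r=R^{ab}$, ultrametricity gives, for every $l$,

$$
R^{al}Q_k(R^{lb})=R^{al}Q_k(R^{al}\wedge r)+r\,[Q_k(R^{lb}\vee r)-Q_k(r)].
$$

This is checked separately for $R^{al}<r$, $R^{al}=r$ and $R^{al}>r$. It also holds when indices coincide.

Given $r$, each term on the right involves only one overlap with replica $l$, so Eq. (15) applies. The right side of Eq. (18) thus tends to $\mathbb E[\psi B(R^{ab})]$, where

$$
B(r)=\beta\int_0^rx\,(qQ_k)'\,dq+Q_k(r)\chi(r)+\beta r\int_r^1xQ_k'\,dq .
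$$

This is the multiplication rule for Parisi matrices [19], obtained here without analytic continuation. We have $B(0)=0$. Using $\chi'=-\beta x$ and $\chi(1)=0$,

$$
B'=Q_k'\chi+\beta\int_r^1xQ_k'\,dq=(k+1)\chi^{k+1}+\chi^{k+1}.
$$

Hence $B=Q_{k+1}$, which proves Eq. (17).

Taking $a=b$ and $\psi=1$ shows that the mean of $\nu_N$ has limiting moments

$$
\int U_k\,d\nu=(k+1)\int_0^1\chi(q)^k\,dq . \tag{19}
$$

They grow at most exponentially. They therefore determine a probability measure $\nu$, to which the mean of $\nu_N$ converges weakly. The sequence of $t$ was arbitrary, so Eq. (16) yields

$$
L(t)\le p_n+t\,\nu(f)+o(t). \tag{20}
$$

We can now return to the unperturbed model (1). The thermal probability $\Pi$ that $\nu_N(f)\ge\nu(f)+\epsilon$ is at most $e^{-tN(\nu(f)+\epsilon)}Z(t)/Z$. For $0<n<1$,

$$
\mathbb E_n\Pi\le\mathbb E_n\Pi^n\le\exp\bigl\{nN[L(t)-p_n-t\nu(f)-t\epsilon+o(1)]\bigr\}.
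$$

By Eq. (20), this is exponentially small for a small fixed $t$. At $n=0$ the same conclusion follows from Gaussian concentration of $\ln Z(t)$ and $\ln Z$.

The argument applies equally to $-f$. Linear combinations of these functions are dense among continuous functions vanishing at infinity, and $\nu$ has unit mass. This gives the concentration asserted in (I).

#### 3.1.5 Inversion of the moments

For $a\ge0$, the function $g/(1-ag)$ is the Stieltjes transform of the familiar rank-one measure

$$
\pi_a=\frac{\rho(\lambda)\,d\lambda}{1-a\lambda+a^2}+\mathbf 1\{a>1\}(1-a^{-2})\,\delta_{a+1/a}. \tag{21}
$$

Since $(z-\lambda)^{-1}=\sum_kg^{k+1}U_k(\lambda)$ for large $z$, its moments are $\int U_k\,d\pi_a=a^k$.

For $n=1$, the matrix given $S$ is $W+\beta SS^T/N$, with $W$ in the GOE. The Stieltjes transform of $\nu_N$ is then $\hat g/(1-\beta\hat g)$, where $\hat g=S\cdot(z-W)^{-1}S/N$ concentrates exponentially at $g(z)$. Thus $\nu=\pi_\beta$, and both Eq. (19) and the concentration bound hold at $n=1$ as well.

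Now let

$$
K(a,\lambda)=\partial_a\frac{a}{1-a\lambda+a^2}=\frac{1-a^2}{(1-a\lambda+a^2)^2}.
$$

For $a<1$, $K\rho\,d\lambda$ is a probability measure with Chebyshev moments $(k+1)a^k$. If $\chi_0\le1$, then $\chi(q)<1$ for $q>0$, and integration over $q$ gives Eq. (11).

If $\chi_0>1$, the same argument handles $q>q_n$, where we set $q_1=1$. On $[0,q_n]$ the function $\chi$ is linear with slope $-n\beta$. This interval contributes to Eq. (19) the moments of

$$
\frac{\chi_0\,\pi_{\chi_0}-\chi(q_n)\,\pi_{\chi(q_n)}}{n\beta}.
$$

Its density is $\rho\int_0^{q_n}K(\chi(q),\lambda)\,dq$. Since $\chi(q_n)\le1$, its only atom is $\omega\delta_{\lambda_*}$. This completes the proof of (I).

### 3.2 Resolution of individual modes

#### 3.2.1 Amplitudes in the bulk

Under $P$, the eigenvectors are Haar distributed and independent of the eigenvalues. Rotate $V_j$ and $V_k$ in their plane by an angle $\theta$, so that $\partial_\theta s_j=s_k$ and $\partial_\theta s_k=-s_j$. The Haar average of $\partial_\theta(Z^n\langle s_js_k\rangle)$ vanishes, which gives the exact identity

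$$
A_j-A_k=\beta\,\mathbb E_n\Bigl[(\lambda_j-\lambda_k)\bigl(\langle s_j^2s_k^2\rangle-(1-n)\langle s_js_k\rangle^2\bigr)\Bigr]. \tag{22}
$$

Hence $A_k$ is nondecreasing in $k$ at every size.

It follows that $A_k$ lies between the averages of the amplitudes over the $\epsilon N$ modes below it and the $\epsilon N$ modes above it. By (I) and the semicircle law, these converge to $\rho$-averages of $F$ over short intervals adjacent to $\lambda$. As $F$ is continuous on $(-2,2)$, letting $\epsilon\to0$ proves (II).

#### 3.2.2 The detached eigenvalue

At fixed eigenvectors, the eigenvalue density under $P_n$ is proportional to $Z^ne^{-N\sum\lambda_k^2/4}\prod_{j<k}|\lambda_j-\lambda_k|$. Moreover, $\partial\ln Z/\partial\lambda_k=\beta\langle s_k^2\rangle/2$. For smooth $\phi$ with compact support outside $[-2,2]$, integration by parts gives

$$
\mathbb E_n\Bigl[\sum_k\lambda_k\phi(\lambda_k)-\frac2N\sum_{j\le k}\frac{\phi(\lambda_j)-\phi(\lambda_k)}{\lambda_j-\lambda_k}\Bigr]=n\beta\,\mathbb E_n\langle\nu_N(\phi)\rangle .
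$$

The terms with $j=k$ are read as $\phi'(\lambda_k)$.

Choose $\epsilon$ so that $\phi$ vanishes for $|\lambda|\le2+2\epsilon$. Pairs with both eigenvalues outside $[-2-\epsilon,2+\epsilon]$ contribute $O(M_\epsilon^2/N)$. The other pairs contribute $2\sum_k\phi(\lambda_k)g(\lambda_k)+o(1)$ in mean, by Sec. 3.1.1. Therefore

$$
\mathbb E_n\sum_k\phi(\lambda_k)\,{\rm sgn}(\lambda_k)\sqrt{\lambda_k^2-4}\;\to\; n\beta\omega\,\phi(\lambda_*). \tag{23}
$$

This is the force balance on the detached charge used in Ref. [1], now with fluctuations included.

If $\omega>0$, Eq. (10) gives $n\beta\omega=\sqrt{\lambda_*^2-4}$. The mean number of eigenvalues near $\lambda_*$ thus tends to one. The mean number in any compact set avoiding $[-2,2]\cup\{\lambda_*\}$ tends to zero.

By (I), there is at least one eigenvalue near $\lambda_*$ with probability tending to one. There is then exactly one, and it carries the entire weight $\omega$. If $\omega=0$, Eq. (23) excludes outliers, and $s_N^2/N\to0$ because $\nu$ has no atom. This proves (III).

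## 4 Scaling at the spectral edge

Throughout this section $\beta>1$ is fixed.

### 4.1 Crossover from the quenched to the partially annealed model

Here $N\to\infty$ is taken first. As $n\to0$, the trial measure $n\delta_0+(1-n)\mu_0$ shows that $p_n\to p_0$. Uniqueness then gives $\mu_n\to\mu_0$. In particular $\bar q_n$ stays away from zero, and $\Gamma'=1$ on $[q_n,\bar q_n]$.

For small $q$ we have $X_q=\beta B_q+O(q)$ and

$$
\Phi_{yy}(q,y)=\Phi_{yy}(q,0)+\tfrac12\Phi_{yyyy}(q,0)\,y^2+O(y^4).
$$

Since ${\rm Var}\,B_q^2=2q^2$, Eq. (7) gives $1-\chi^2\simeq\beta^6\Phi_{yyyy}(q,0)^2q^2/2\simeq\beta bq^2$. Thus

$$
1-\chi(q)\simeq\tfrac12\beta b\,q^2\qquad(q\ge q_n,\ \ q\to0,\ n\to0). \tag{24}
$$

Combining this with $\chi_0=\chi(q_n)+n\beta q_n$ and $q_n\simeq3n/(2b)$, we find $\chi_0-1\simeq3\beta n^2/(8b)$. By Eq. (10), the gap and the condensate fraction behave as

$$
\lambda_*-2\simeq\frac{9\beta^2}{64b^2}\,n^4,\qquad \omega\simeq\frac{3n}{4b}. \tag{25}
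$$

To resolve the amplitudes on the scale of this gap, put $\lambda=2-\epsilon$. Let $\epsilon,n\to0$ with

$$
\frac{3\beta n^2}{8b\sqrt\epsilon}\to\kappa\in[0,\infty),
$$

so that $\kappa^2$ is the limiting ratio of the gap to $\epsilon$. Substitute $q=(2/\beta b)^{1/2}\epsilon^{1/4}y$ and $1-\chi=\sqrt\epsilon\,H$. The integrand in Eq. (9) becomes

$$
\epsilon^{-3/2}\,\frac{(1+\chi)H}{(H^2+\chi)^2}.
$$

The point $q_n$ tends to $y=\sqrt{3\kappa}$. Below it, the limit of $H$ rises linearly from $-\kappa$ to $3\kappa$. Above it, $H\to y^2$.

Choose a small fixed $q_*$. On $[0,q_n]$ the scaled integrand is bounded. On $[q_n,q_*]$, Eq. (24) bounds it by $Cy^2/(1+y^4)^2$. The range $q>q_*$ contributes only $O(1)$ to $F$. Dominated convergence therefore gives

$$
F(2-\epsilon)\simeq\sqrt{\frac{2}{\beta b}}\;\epsilon^{-5/4}\,\Psi(\kappa), \tag{26}
$$

with the temperature-independent scaling function

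$$
\Psi(\kappa)=\frac{2\sqrt3\,\kappa^{3/2}}{(1+\kappa^2)(1+9\kappa^2)}+\int_{\sqrt{3\kappa}}^\infty\frac{2y^2\,dy}{(1+y^4)^2}. \tag{27}
$$

The quenched model corresponds to $\Psi(0)=\pi\sqrt2/8$, so

$$
F(2-\epsilon)\simeq\frac{\pi}{4\sqrt{\beta b}}\,\epsilon^{-5/4},\qquad \nu([2-\epsilon,2])\simeq\frac{\epsilon^{1/4}}{\sqrt{\beta b}}.\qquad\text{(quenched)} \tag{28}
$$

The spherical condensate is replaced by an integrable singularity. By (II) and Eq. (22), $A_{N-k}\to\infty$ whenever $k=o(N)$.

### 4.2 Finite-size bound on the quenched principal amplitude

We show that, at $n=0$,

$$
A_N\le C\,T\,N^{2/3}\,({\rm Var}\ln Z)^{1/2}. \tag{29}
$$

The idea is that a large principal amplitude would transmit the fluctuations of the top eigenvalues to the free energy.

Let $v(J)$ be a bounded Lipschitz field of symmetric matrices, and set $\Sigma=\frac N2{\rm Tr}(Jv)-{\rm div}\,v$. Gaussian integration by parts gives $\mathbb E\Sigma=0$ and

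$$
\mathbb E\,{\rm Tr}(v\nabla\ln Z)=\mathbb E[\Sigma\ln Z],\qquad \mathbb E\Sigma^2\le\tfrac N2\,\mathbb E\,{\rm Tr}\,v^2+\mathbb E\|Dv\|_{\rm HS}^2 . \tag{30}
$$

Put $\delta=N^{-2/3}$ and choose $v=\phi((\lambda_N-J)/\delta)$. Here $\phi$ is smooth, $0\le\phi\le1$, $\phi(0)=1$, and $\phi=0$ on $[1,\infty)$. Since $\nabla\ln Z=\beta\langle SS^T\rangle/2$, the first expectation in Eq. (30) is at least $\beta A_N/2$. By the Cauchy-Schwarz inequality, it suffices to show $\mathbb E\Sigma^2\le C\delta^{-2}$.

Let $d_k=(\lambda_N-\lambda_k)/\delta$ and $N_r=\#\{k:d_k\le r\}$. We need the estimate

$$
\mathbb E N_r^2\le Cr^3\qquad(r\ge1). \tag{31}
$$

It follows from three classical facts.

* Every second point in the superposition of independent GOE spectra of sizes $N$ and $N+1$, with the same weight, forms a spectrum of the Gaussian unitary ensemble (GUE) [20].
* The mean GUE counting function differs from its semicircle value by $O(1)$ [21]. The count is a sum of independent Bernoulli variables, because the process is determinantal.
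* $P(\lambda_N\le2-y\delta)\le Ce^{-cy^3}$ for $0\le y\le2/\delta$ [22].

By the first two, the number of GOE eigenvalues above $2-r\delta$ has $L^4$ norm at most $Cr^{3/2}$. Split the expectation according to the integer part of $(2-\lambda_N)_+/\delta$ and use the third fact. This gives

$$
\mathbb EN_r^2\le C\sum_{y\ge0}(r+y+1)^3e^{-cy^3}+CN^2e^{-cN^2},
$$

which proves Eq. (31).

The derivative $Dv$ has two parts. The first acts diagonally in the eigenbasis, through the divided differences $\delta^{-1}[\phi(d_j)-\phi(d_k)]/(d_j-d_k)$, up to sign. These vanish unless $d_j\wedge d_k\le1$, and they are bounded by $C\delta^{-1}/(1+d_j\vee d_k)$. The second part comes from differentiating $\lambda_N$. It has rank one and squared norm $\delta^{-2}\sum_k\phi'(d_k)^2$. Hence

$$
\|Dv\|^2_{\rm HS}\le C\delta^{-2}N_1\sum_{r=1,2,4,\dots}\frac{N_r}{r^2}.
$$

By Eq. (31), the mean of the right side is at most $C\delta^{-2}\sum_r r^{-1/2}\le C\delta^{-2}$. Also $N\,\mathbb E\,{\rm Tr}\,v^2\le N\,\mathbb EN_1\le CN$. This proves Eq. (29).

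The preprint [23] proves that $N^{-1/3}\,{\rm Var}\ln Z$ has a finite positive limit for every $\beta>1$. Including the diagonal of $J$ adds only $\beta^2/2$ to the variance. With Eqs. (22) and (29) we obtain

$$
\max_k\mathbb E\langle s_k^2\rangle=\mathbb E\langle s_N^2\rangle\le C_\beta\,N^{5/6}.\qquad\text{(quenched, }T<1) \tag{32}
$$

The earlier bound ${\rm Var}\ln Z\le CN^{7/15}$ of Aronow and Lopatto [24] gives the exponent $9/10$ in the same way.

Inserting the edge spacing $\epsilon\sim N^{-2/3}$ into Eq. (28) also produces $N^{5/6}$, which suggests that Eq. (32) is sharp. This extrapolation is heuristic. We have proved that $A_N$ diverges, but not a matching lower bound.

## 5 Summary and conclusions

We have determined how an equilibrium Ising configuration is distributed over the eigenvectors of the coupling matrix, at all temperatures and all replica numbers $0\le n\le1$. Equations (9)–(11) replace the equipartition formula of Ref. [1] when replica symmetry is broken, and they reduce to it in the annealed model.

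Below the critical temperature, an arbitrarily small degree of annealing creates one detached eigenvalue and a condensate. Both vanish according to Eq. (25) in the quenched limit, where the principal amplitude is polynomially smaller than in the spherical model.

The spectral representation in fact retains the full order parameter. Equation (19) determines the distribution of $\chi(q)$ for uniform $q$, hence the monotone function $\chi$, and hence $x=-\chi'/\beta$. In the limit of large $N$, the coupling matrix and a single equilibrium configuration thus determine the Parisi measure.

The lower bound matching Eq. (32) remains open. We have also not treated binary couplings or the critical window $|T-1|\sim N^{-1/3}$.
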